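\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[breaklinks,colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\m{\mathfrak{m}}
\def\ov{\overline}
\def\rat{\dashrightarrow}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\SRC}{SRC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A short proof of the de Fernex--Fusi theorem}
\author{Claude}
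\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fernex and Fusi showed that, in any characteristic, the rational members of a family of projective threefolds form a countable union of closed subsets among the separably rationally connected members. We give a short proof. In place of Hilbert schemes and towers of blow-ups, it uses a countable field of definition and a minimal degree argument, going back to Ohm, for rational functions in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic. A \emph{family of projective varieties} of dimension $n$ is a projective morphism $f\colon X \to T$ of schemes of finite type over $k$ whose fibers $X_t$ are integral of dimension $n$. By a point of $T$ we mean a closed point. The morphism need not be flat, and the fibers may have arbitrary singularities. Such a family has a \emph{rational locus} and a \emph{separably rationally connected locus},
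\begin{align*}
\Rat(f) &:= \{\, t \in T \mid \text{$X_t$ is rational}\,\},\\
\SRC(f) &:= \{\, t \in T \mid \text{$X_t$ is separably rationally connected}\,\}.
\end{align*}
The purpose of this note is to give a simple proof of the following result of de Fernex and Fusi \cite{dFF13}.

\begin{thm}
\label{t:main}
If $f\colon X \to T$ is a family of projective varieties of dimension three, then $\Rat(f)$ is a union of countably many closed subsets of $\SRC(f)$.
\end{thm}

As they observe, the statement takes a simpler form for smooth families in characteristic zero.

\begin{cor}
\label{c:smooth}
If in addition $f$ is smooth and $k$ has characteristic zero, then $\Rat(f)$ is a union of countably many closed subsets of $T$.
\end{cor}

The main point is that a specialization of a rational variety is \emph{ruled}, that is, birational to a product $S \times \P^1$. In dimension three, Castelnuovo's criterion applied to $S$ then finishes the proof, here as in \cite{dFF13}.

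The proof in \cite{dFF13} parameterizes birational maps by a Hilbert scheme and reduces to a family over a smooth curve. It then blows up repeatedly the center of the valuation defined by the special fiber, and invokes a theorem of Zariski \cite[Lemma~2.45]{KM98} to see that the process stops. Another proof can be assembled from the literature. Hilbert schemes can be avoided by descending to a countable field, a method of Gabber \cite[Appendice]{CT02} which Reichstein and Scavia \cite{RS25} have applied to rational loci, and ruledness can be quoted from a theorem of Matsusaka (\cite{Mat68}, \cite[Theorem~IV.1.6]{Kol96}). This does not remove the blow-ups, however. The usual proof of Matsusaka's theorem rests on Abhyankar's theorem that exceptional divisors over regular schemes are ruled, which is obtained from the same tower (see for instance \cite{SR97}).

We keep Gabber's countable field and prove ruledness directly. The function field of the special fiber is the residue field of a valuation on a field of the form $F(x)$. We choose a rational function $y \in F(x)$ of least degree whose residue is transcendental over the residue field of $F$, and a single linear relation shows that this residue is a coordinate along a ruling. No birational model has to be constructed, so there is no termination to prove. Moreover, the valuation need not be discrete, and so we can take it on $k$ itself and specialize one closed fiber straight to another. This removes the passage to a curve or a discrete valuation ring, the finite base change, and the descent of rationality along extensions of algebraically closed fields.

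The ingredients are classical. Lemma~\ref{l:residue} is the ruled residue theorem, due to Nagata \cite{Nag67} for discrete valuations and to Ohm \cite{Ohm83} in general, and the choice of $y$ is Ohm's idea. Our proof is a shortened form of his (compare \cite[Section~2]{GB19}), in that $y$ does not have to be adjusted to make $x$ integral over $F[y]$. Lemma~\ref{l:gauss} is a version of the Gauss valuation, familiar from Deuring's theory of constant reductions (see \cite{GR21}). Both lemmas are proved in full below. What we contribute is the observation that they replace all the geometry in the proof of Theorem~\ref{t:main}, apart from the last step on surfaces.

For smooth families of complex threefolds, specialization of rationality was proved earlier by Timmerscheidt \cite{Tim82}. Corollary~\ref{c:smooth} is now known in every dimension by work of Kontsevich and Tschinkel \cite{KT19}, who built on that of Nicaise and Shinder \cite{NS19}. Their theorem relies on weak factorization, requires characteristic zero, and restricts the singularities, so it does not contain Theorem~\ref{t:main}. The latter is in fact false in dimension four (see Example~\ref{ex:cone}).

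\section{General properties}

A \emph{variety} over a field is an integral separated scheme of finite type. A rational map of varieties is \emph{separable} if it is dominant and induces a separably generated extension of function fields. Following \cite[Definition~IV.3.2]{Kol96}, we call a variety $X$ over $k$ \emph{separably rationally connected} if, for some variety $V$ and some morphism $u\colon \P^1 \times V \to X$, the map
\[
u^{(2)}\colon \P^1 \times \P^1 \times V \to X \times X, \qquad (p,q,v) \mapsto \big(u(p,v),u(q,v)\big),
\]
is separable.

This property passes from $X$ to any projective variety $S$ admitting a separable rational map $\rho\colon X \rat S$. Indeed, $\rho \circ u$ is defined along the regular curve $\P^1_{k(V)}$, so it is a morphism after shrinking $V$, and $(\rho\circ u)^{(2)} = (\rho \times \rho)\circ u^{(2)}$ is separable. Taking $X = \P^n$ with its family of lines, we see that $\Rat(f) \subset \SRC(f)$ for every family $f$.

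We use three standard facts about surfaces over $k$.
\begin{enumerate}
\item[(a)] Every surface is birational to a smooth projective one \cite{Lip78}.
\item[(b)] If $S$ is a smooth projective surface with $H^0(S,\omega_S) = 0$, then $h^1(S,\O_S)$ is the dimension of the Albanese variety of $S$ \cite[Chapter~5]{Bad01}.
\item[(c)] (Castelnuovo's criterion.) A smooth projective surface $S$ with $H^1(S,\O_S) = 0$ and $H^0(S,\omega_S^{\otimes 2}) = 0$ is rational (\cite{Zar58}, \cite[Chapter~13]{Bad01}).
\end{enumerate}

The next proposition is the step that we share with \cite{dFF13}. The argument is standard (cf.~\cite[Section~IV.3]{Kol96}).

\begin{prop}
\label{p:ruled}
A ruled, separably rationally connected threefold over $k$ is rational.
\end{prop}

\begin{proof}
By (a), the threefold is birational to $S \times \P^1$ with $S$ a smooth projective surface, and $S$ is separably rationally connected by the observation above. Choose $u\colon \P^1 \times V \to S$ as in the definition, with $V$ smooth. At a general point $(p,q,v)$ the differential of $u^{(2)}$ is surjective. Put $u_v := u(-,v)$ and $E := u_v^*T_S$. Tangent vectors to $V$ at $v$ and vector fields on $\P^1$ give sections of $E$, and a vector field can take any values at $p \ne q$. Hence $H^0(\P^1,E) \to E_p \oplus E_q$ is surjective, so both summands of $E$ have positive degree and $\deg u_v^*\omega_S < 0$. These curves $u_v(\P^1)$ sweep out a dense subset of $S$, and thus $H^0(S,\omega_S^{\otimes m}) = 0$ for all $m \ge 1$. The Albanese map of $S$ is constant, because two general points lie on a rational curve. By (b) and (c), $S$ is rational.
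\end{proof}

We turn to valuations. A subring $R$ of a field $K$ is a \emph{valuation ring of $K$} if it contains $h$ or $h^{-1}$ for every $h \in K^*$. Given finitely many elements of $K$, not all zero, we can divide them by one of least value. They then all lie in $R$, and one of them equals $1$. We call this \emph{normalizing} the elements. For example, a finitely generated torsion-free $R$-module is free, since a nontrivial relation in a minimal set of generators would, once normalized, make one of them redundant.

The following lemma is the heart of the proof.

\begin{lem}
\label{l:residue}
Let $\O$ be a valuation ring of a rational function field $F(x)$, with residue map $\O \to L$, $h \mapsto \ov h$. Let $\ell \subset L$ be the subfield of elements that are algebraic over the residue field of $\O \cap F$. If $\ell \ne L$, then $L$ is a rational function field in one variable over $\ell$.
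\end{lem}

\begin{proof}
Among all fractions $y = p/q \in \O$ with $p,q \in F[x]$ and $\ov y \notin \ell$, choose one for which $m := \max\{\deg p,\deg q\}$ is least. Then $\ov y$ is transcendental over $\ell$. Since $y \notin F$, we have $m \ge 1$, and $p(x) - yq(x) = 0$ is a nontrivial equation for $x$ over $F(y)$. So $1,x,\dots,x^{m-1}$ span $F(x)$ over $F(y)$.

Let $h \in \O$. Writing $h$ in terms of this spanning set and clearing denominators, we get
\[
h\sum_i b_i\,y^i = \sum_i a_i\,y^i,
\]
where the $a_i \in F[x]$ have degree less than $m$ and the $b_i \in F$ are not all zero. Normalize the $a_i$ and $b_i$ together. They become elements of $\O$ that are quotients of polynomials of degree less than $m$, so their residues lie in $\ell$ by the minimality of $m$. Taking residues thus gives
\[
\ov h\,\beta(\ov y) = \alpha(\ov y),
\]
where $\alpha$ and $\beta$ are polynomials over $\ell$, not both zero. If $\beta(\ov y)$ were zero, both would vanish at $\ov y$, which is transcendental over $\ell$. Therefore $\ov h = \alpha(\ov y)/\beta(\ov y)$, and $L = \ell(\ov y)$.
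\end{proof}

The valuation to which we apply it is provided by the next lemma.

\begin{lem}
\label{l:gauss}
Let $R$ be a valuation ring of $K$, with residue field $\kappa = R/\m$. Let $Y \subset \P^N_R$ be a closed subscheme such that $Y_K$ and $Y_\kappa$ are varieties of the same dimension. Then the function field $K(Y_K)$ has a valuation ring $\O \supset R$ with residue field $\kappa(Y_\kappa)$, whose residue map extends $R \to \kappa$.
\end{lem}

\begin{proof}
Let $B = \bigoplus B_d$ be the image of $R[z_0,\dots,z_N]$ in the homogeneous coordinate ring of $Y_K$. Then $Y' := \Proj B$ is an integral closed subscheme of $Y$ with generic fiber $Y_K$. Each $B_d$ is finitely generated and torsion-free, hence free, so $Y'_\kappa$ has the same Hilbert polynomial as $Y_K$. Being a closed subscheme of full dimension in the variety $Y_\kappa$, it equals $Y_\kappa$. In particular, $B/\m B$ agrees in large degrees with the homogeneous coordinate ring of $Y_\kappa$. So for $d \gg 0$, no element of $B_d \smallsetminus \m B_d$ vanishes at the generic point $\xi$ of $Y_\kappa$.

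Let $\O := \O_{Y',\xi}$, which has residue field $\kappa(Y_\kappa)$. Write a nonzero $h \in K(Y_K)$ as $a/b$ with $a,b \in B_d$ and $d \gg 0$. Normalizing together the coordinates of $a$ and $b$ in a basis of $B_d$, we may assume that $a$ or $b$ is not in $\m B_d$. Then $h^{-1}$ or $h$ lies in $\O$.
\end{proof}

\section{The three dimensional case}

We can now prove the specialization statement. Its first assertion is a case of Matsusaka's theorem. We use Chevalley's extension theorem \cite[Lemma~5.19 and Theorem~5.21]{AM69}: a homomorphism from a subring of a field $K$ to an algebraically closed field extends to a valuation ring of $K$, in such a way that its kernel is the maximal ideal.

\begin{thm}
\label{t:special}
Let $A$ be a subring of a field $K$, let $\sigma\colon A \to k$ be a ring homomorphism, and let $Y \subset \P^N_A$ be a closed subscheme. Assume that the base changes $Y_K$ and $Y_k$ are varieties of the same dimension $n \ge 1$, and that $Y_K$ is rational over $K$. Then $Y_k$ is ruled. If moreover $n = 3$ and $Y_k$ is separably rationally connected, then $Y_k$ is rational.
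\end{thm}

\begin{proof}
Extend $\sigma$ to a valuation ring $R$ of $K$ as above, so that the residue field $\kappa$ of $R$ becomes a subfield of $k$. Since $Y_k$ is a variety of dimension $n$, so is $Y_\kappa$. Lemma~\ref{l:gauss}, applied to $Y_R$, gives a valuation ring $\O$ of $K(Y_K) = K(x_1,\dots,x_n)$ with residue field $L = \kappa(Y_\kappa)$.

Let $F := K(x_1,\dots,x_{n-1})$. Any $n$ elements of $\O \cap F$ satisfy a nontrivial polynomial relation over $K$. Normalizing its coefficients and taking residues, we see that their residues are algebraically dependent over $\kappa$. As $L$ has transcendence degree $n$ over $\kappa$, it is not algebraic over the residue field of $\O \cap F$. By Lemma~\ref{l:residue}, applied to $F(x_n)$, the field $L$ is a rational function field in one variable over a subfield $\ell \supset \kappa$.

The field $\ell$ is finitely generated over $\kappa$ because $L$ is. Thus $Y_\kappa$ is birational to $S \times \P^1$ for some variety $S$ over $\kappa$, and extending scalars to $k$ shows that $Y_k$ is ruled. The last assertion follows from Proposition~\ref{p:ruled}.
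\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Only finitely many elements of $k$ are needed to define $f$. So $f$ is obtained by base change from a projective morphism $\cX \to \cT$ of schemes of finite type over a countable subfield of $k$. The scheme $\cT$ has countably many points, closed or not, since a countable Noetherian ring has countably many ideals. Let $\pi\colon T \to \cT$ be the projection. For $t \in T$, the set
\[
Z_t := \pi^{-1}\big(\,\ov{\{\pi(t)\}}\,\big)
\]
is closed in $T$ and contains $t$, and there are only countably many distinct sets of this form. It therefore suffices to show that
\[
\Rat(f) = \bigcup_{t \in \Rat(f)} \big(Z_t \cap \SRC(f)\big).
\]

The left side is contained in the right because $\Rat(f) \subset \SRC(f)$. Conversely, let $t \in \Rat(f)$ and $s \in Z_t \cap \SRC(f)$. Let $\Spec A$ be an affine open neighborhood of $\pi(s)$ in the integral scheme $\ov{\{\pi(t)\}}$. The points $t$ and $s$ define two homomorphisms $A \to k$, and the base changes of $Y := \cX \times_{\cT} \Spec A$ along them are $X_t$ and $X_s$. The first homomorphism is injective, since $\pi(t)$ is the generic point of $\Spec A$. We apply Theorem~\ref{t:special}, with the first homomorphism as the inclusion $A \subset K$ and the second as $\sigma$, and conclude that $X_s$ is rational.
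\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:smooth}]
For a smooth projective morphism in characteristic zero, $\SRC(f)$ is open and closed in $T$ \cite[Theorem~IV.3.11]{Kol96}. Its closed subsets are thus closed in $T$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rmk}
One may also define $\Rat(f)$ and $\SRC(f)$ using the geometric fibers over all points of the scheme $T$. The proof is unchanged, the two fields in Theorem~\ref{t:special} being algebraic closures of the residue fields of $t$ and $s$.
\end{rmk}

\begin{rmk}
On the way to Theorem~\ref{t:main}, de Fernex and Fusi prove a statement that allows a reducible fiber \cite[Theorem~3.1]{dFF13}. There $k$ is uncountable, $X \to T$ is a projective morphism from a variety onto a smooth curve, and $X_t$ is a rational threefold for all $t \ne 0$. The conclusion is that a separably rationally connected component $D$ of $X_0$ of multiplicity one is rational.

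We did not need this, but it also follows from Lemma~\ref{l:residue}. As $k$ is uncountable, some $t \ne 0$ lies over the generic point of $\cT$. So the generic fiber of $X \to T$ becomes rational over an extension of $k(T)$, and hence, by the Nullstellensatz, over a finite extension $K$. Let $T'$ be the normalization of $T$ in $K$. Then $X \times_T T'$ is flat over $T'$ with integral generic fiber, so it is a variety. The maximal ideal of its local ring along a copy of $D$ is generated by a local parameter of $T'$. This ring is therefore a valuation ring with residue field $k(D)$, and it can serve as $\O$ in the proof of Theorem~\ref{t:special}.
\end{rmk}

\begin{eg}
\label{ex:cone}
The following pencil, taken from \cite{Tot16}, shows the limits of these results. Let $W \subset \P^n$ be the hypersurface defined by an irreducible form $g(z_0,\dots,z_n)$ of degree $d \ge 2$, and consider the family
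\[
f\colon \{\, g + t\,z_0^{d-1}z_{n+1} = 0 \,\} \subset \P^{n+1} \times \A^1 \longrightarrow \A^1.
\]
For $t \ne 0$ one can solve for $z_{n+1}$, so the fiber is rational. The fiber over $0$ is a cone, birational to $W \times \P^1$. Every variety over $k$ is birational to a hypersurface, so ruledness is all that can be said about the birational type of $Y_k$ in the first part of Theorem~\ref{t:special}. If $W$ is a smooth complex quartic threefold that is not stably rational \cite{CTP16}, then $\SRC(f) = \A^1$ while $\Rat(f) = \A^1 \smallsetminus \{0\}$. Thus Theorem~\ref{t:main} does not extend to fourfolds.
\end{eg}

\end{document}
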